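\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Classification of signatures of quadratic forms modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function on the space of orderings of a preordered field is {\em representable modulo $2^n$} if it is congruent modulo $2^n$ to the signature of a quadratic form. We show that a continuous function is representable modulo $2^n$ if and only if its sum over each fan $V$ with at most $2^n$ elements is divisible by $|V|$. This answers a question of Marshall from 2002 for all preordered fields. The same argument proves Lam's Open Problem B for fields without using Voevodsky's theorem.
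\end{abstract}

\maketitle

\section{Introduction}

The {\em signature} of a real quadratic form goes back to Sylvester. Over an arbitrary field $K$ a form has one signature for each ordering, and so it defines a continuous integer-valued function on the space of orderings. Deciding which functions arise in this way is a basic problem in the reduced theory of quadratic forms (cf.\ \cite{Lam83}). It also matters in real algebraic geometry, since for the function field of a real variety these are the {\em generically algebraically constructible functions} (cf.\ \cite{Bon00, MP02}).

Let $T$ be a preordering of $K$ and let $X_T$ be the space of orderings containing $T$. In \cite{BB78}, Becker and Br\"ocker solved this problem in terms of fans.

\begin{defn}
A {\bf finite fan} is a finite non-empty subset $V$ of $X_T$ such that the product of any three elements of $V$, viewed as characters $K^\times\to\{\pm1\}$, is again in $V$.
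\end{defn}

\begin{thm}\label{BB}\cite{BB78}
A continuous function $f\colon X_T\to\Z$ is the signature of a quadratic form over $K$ if and only if $\sum_{x\in V}f(x)\equiv0\pmod{|V|}$ for every finite fan $V$.
\end{thm}

Marshall extended this to abstract spaces of orderings in \cite{Mar80}. In \cite{Mar02} he listed four open questions about such spaces. Question 2 asks whether the congruences for fans with at most $2^n$ elements already force $f$ to be a signature modulo $2^n$. This is true for $n\le2$, and it follows from Theorem~\ref{BB} when no fan has more than $2^n$ elements. For function fields of real varieties, these cases leave the question open from $n=3$ and dimension $4$ onwards. Marshall approached it through his Question 1, the {\em pp conjecture}. But G\l adki and Marshall disproved that conjecture, even for $\R(x,y)$ \cite{GM07, GM08}.

We answer Question 2 for every preordered field.

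\begin{thm}\label{main}
Let $T$ be a preordering of a field $K$, let $f\colon X_T\to\Z$ be continuous and let $n\ge0$. The following are equivalent.
\begin{enumerate}
\item $f$ is congruent modulo $2^n$ to the signature of a quadratic form over $K$.
\item $\sum_{x\in V}f(x)\equiv0\pmod{|V|}$ for every finite fan $V\subseteq X_T$ with $|V|\le2^n$.
\end{enumerate}
\end{thm}

Marshall posed the question for abstract spaces of orderings. Our proof uses algebraic varieties, and it does not decide the question for spaces which do not come from fields.

The bound on the size of the fans cannot be lowered.

\begin{example}
For $n\ge1$, the $2^n$ orderings of $\R((t_1))\cdots((t_n))$ form a fan. Let $f$ be $2^{n-1}$ at one of them and $0$ at the others. Then $f$ satisfies the congruences for all smaller fans, but it is not a signature modulo $2^n$.
\end{example}

In fact, we prove a local--global principle for a notion of degree.

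\begin{defn}\label{degree}
Let $X$ be a subset of $X_T$. A {\bf sign function} on $X$ is a function $X\to\{\pm1\}$ given by the signs of an element of $K^\times$. Let $I^0(X)$ be the ring generated by the sign functions, and let $I^n(X)$ be the $n$th power of the ideal generated by all $1+a$ with $a$ a sign function. A function $h\colon X\to\Z$ has {\bf degree at most $n$} if $2^nh\in I^n(X)$. A function $X\to\Z/2$ has degree at most $n$ if it is the reduction of such an $h$.
\end{defn}

For $n\ge1$, the functions of degree at most $n$ are the linear combinations of indicator functions of sets $\{a_1>0,\dots,a_n>0\}$.

\begin{thm}\label{localglobal}
Let $\Lambda$ be $\Z$ or $\Z/2$. A continuous function $X_T\to\Lambda$ has degree at most $n$ if and only if its restriction to every finite fan has degree at most $n$.
\end{thm}

The case $\Lambda=\Z/2$ gives Theorem~\ref{main}. It also has the following consequence.

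\begin{cor}\label{cohom}
Let $X_K$ be the space of all orderings of $K$. Restriction to the real closures maps $H^n(K,\Z/2)$ onto the group of continuous functions $X_K\to\Z/2$ whose sum over every fan with $2^{n+1}$ elements is zero.
\end{cor}

The case $\Lambda=\Z$ gives the field case of Marshall's Question 3, which is also known as Lam's Open Problem B. This was proved by Dickmann and Miraglia \cite{DM98, DM03} using Voevodsky's solution of the Milnor conjecture \cite{Voe03}, so here only the proof is new. We use Voevodsky's theorem only in Corollary~\ref{cohom}.

\begin{cor}\label{lam}
If the signature of a form is divisible by $2^n$ everywhere on $X_T$, then it agrees on $X_T$ with the signature of a form in $I^nK$.
\end{cor}

Our induction can be described in terms of the {\em layerings} of Bowler and Su \cite{BSu21}. They analysed a stringent hyperfield by separating it into a residue hyperfield and an ordered group of layers. The leading terms of functions at a point of a curve form such a hyperfield, and we show that passing to its residue lowers the degree by one. For valued fields their construction goes back to Krasner, and its effect on orderings to Baer and Krull. A similar induction across walls appears in Bonnard's criterion \cite{Bon00}.

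To apply this we need a curve over $K$ which joins the given function to trivial ones. The existence of such a curve is the main new point. We obtain it from a decomposition of the diagonal, in the spirit of Bloch and Srinivas \cite{BS83}, carried out in unoriented bordism. The idea of turning real bordisms into algebraic equivalences is due to Ischebeck and Sch\"ulting \cite{IS88}. Here we must also keep the real points inside a prescribed open set, and work over $\Q$.

\subsection{Structure of the paper}
In Section~\ref{sect.reduction} we reduce Theorem~\ref{localglobal} to a statement about finite sets of sign patterns. In Section~\ref{sect.layer} we show what a curve contributes to the inductive step. We extend the sign patterns to an open subset of a product of projective spaces in Section~\ref{sect.model}, and we decompose the resulting graph in Section~\ref{sect.graph}. The results stated above are proved in Section~\ref{sect.proof}. Appendix~\ref{appendix} contains the proofs of two approximation lemmas.

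\section{Background}

\begin{nota}
Throughout, $\Lambda$ is $\Z$ or $\Z/2$. We allow improper preorderings, for which $X_T$ is empty and all our statements are trivial. For an extension $L/K$, we write $T_L$ for the preordering of $L$ generated by $T$. We write $T[u]$ for the preordering generated by $T$ and $u$. For $g\in(K^\times)^m$, the map $\sgn g\colon X_T\to\{\pm1\}^m$ records the signs of the entries of $g$.
\end{nota}

\subsection{Orderings and degrees}

An embedding $K\to\R$ is {\bf $T$-positive} if the ordering it induces lies in $X_T$. We will often use the following consequence of the Artin--Lang theorem.
\begin{enumerate}
\item[(D)] If $K$ is finitely generated over $\Q$ and $T$ is finitely generated, then the orderings induced by $T$-positive embeddings are dense in $X_T$.
\end{enumerate}
Indeed, a non-empty basic open set of orderings gives a non-empty open set of real points on a smooth model of $K$. Such a set contains a point which lies on no proper subvariety defined over $\Q$, and this point is an embedding of $K$.

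We also apply Definition~\ref{degree} to subsets of $\{\pm1\}^m$, taking the sign functions to be the products of coordinates and their negatives. An {\bf affine subspace} of $\{\pm1\}^m$, or of a finite fan, is a non-empty subset closed under products of three elements. It is an affine space over $\Z/2$, and its sign functions are exactly the affine maps to $\{\pm1\}$.

In either setting, $I^n$ is additively generated for $n\ge1$ by the products $(1+a_1)\cdots(1+a_n)$, because $b(1+a)=(1+b)+(1+ab)-2$. Degree at most $n$ implies degree at most $n+1$, and degrees add under multiplication. A function of degree at most $n$ on a subset extends to one on the whole space.

\begin{lem}\label{fan}
Let $A$ be a finite fan or an affine subspace of $\{\pm1\}^m$.
\begin{enumerate}
\item A function $h\colon A\to\Z$ has degree at most $n$ if and only if $2^nh\in I^0(A)$.
\item A function $h\colon A\to\Z/2$ has degree at most $n$ if and only if its sum over every affine subspace of $A$ with $2^{n+1}$ elements is zero.
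\end{enumerate}
\end{lem}

\begin{proof}
Choose affine coordinates $t_1,\dots,t_r\colon A\to\{\pm1\}$ and put $e_J=\prod_{j\in J}(1+t_j)/2$. The $e_J$ form a basis of $\Z^A$, and the $2^{|J|}e_J$ form a basis of $I^0(A)$. The ideal $I^1(A)$ is generated by $2$ and the $1+t_j$. So the elements $2^{\max(n,|J|)}e_J$ form a basis of $I^n(A)$. This gives (1).

It also shows that the functions $A\to\Z/2$ of degree at most $n$ are spanned by the $e_J$ with $|J|\le n$. Each of these has sum zero over any affine subspace with $2^{n+1}$ elements. Conversely, the coefficient of $e_J$ in $h$ is the sum of $h$ over $\{t_j=-1\text{ for }j\notin J\}$. If $|J|>n$, this set is a disjoint union of affine subspaces with $2^{n+1}$ elements.
\end{proof}

For a finite extension $L/K$ and a function $h$ on $X_{T_L}$, we define $\tr_{L/K}h(x)$ to be the sum of the values of $h$ at the orderings extending $x$.

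\begin{lem}\label{transfer}
If $h\colon X_{T_L}\to\Lambda$ has degree at most $n$, then so does $\tr_{L/K}h$.
\end{lem}

\begin{proof}
By Knebusch's trace formula \cite[Chapter 3]{Sch85}, the signature of the Scharlau transfer of a form $\varphi$ along the field trace is $\tr_{L/K}(\sgn\varphi)$. By a theorem of Arason \cite{Ara75}, this transfer maps $I^nL$ into $I^nK$.
\end{proof}

\subsection{Layerings}\label{layering}

Let $z$ be a closed point of a smooth curve $C$ over $K$, with maximal ideal $\mathfrak m_z$ and uniformizer $\pi$. The quotient hyperfield $K(C)/(1+\mathfrak m_z)$ consists of $0$ and the leading terms $c\pi^e$ with $c\in K(z)^\times$ and $e\in\Z$. It is the $\Z$-layering of $K(z)$ in the sense of \cite{BSu21}. Terms in the same layer are added in $K(z)$ unless they cancel, and a term absorbs every term of higher order.

An ordering $x$ of $K(z)$ extends to exactly two homomorphisms from this layering to the sign hyperfield, namely $c\pi^e\mapsto\sgn_x(c)(\pm1)^e$. When $x$ comes from a real point above $z$, these give the signs on the two half-branches of the curve at that point. So a tuple of functions with leading terms $c_i\pi^{e_i}$ has the two sign patterns
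$$y=(\sgn_xc_i)_i\quad\text{and}\quad y\gamma,\qquad\text{where }\gamma=((-1)^{e_i})_i.$$
The point to retain is that $\gamma$ depends only on the layers and not on $x$.

\subsection{Varieties and bordism}

A {\bf variety} is a smooth projective equidimensional scheme over $\Q$. It may be disconnected or empty. We use resolution of singularities \cite{Hir64} freely. A rational function, or a rational section of a line bundle, is {\bf real-regular} if it is defined over $\Q$ and regular at every real point. We need two standard facts about a variety $Z$ (cf.\ \cite{BCR98}).
\begin{enumerate}
\item[(R1)] Every smooth section over $Z(\R)$ of a line bundle on $Z$ is a $C^1$-limit of real-regular sections.
\item[(R2)] If $Z^\circ\subseteq Z$ is dense and open and $Z^\circ(\R)$ is compact, then $Z^\circ(\R)=Z(\R)$.
\end{enumerate}
For (R1), note that $Z(\R)$ lies in an affine open subset, on which the bundle is generated by sections, and apply the Weierstrass theorem. For (R2), note that $Z^\circ(\R)$ is dense in $Z(\R)$.

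We write $\NN_*$ for the unoriented bordism ring and $\NN_*(M,M')$ for the bordism of a pair of spaces. The following facts are in \cite{Tho54, CF64, Mil65}.
\begin{enumerate}
\item[(B1)] Bordism classes which lift a basis of $H_*(M,M';\Z/2)$ form a basis of $\NN_*(M,M')$ over $\NN_*$. The map $\NN_*(-)\to H_*(-;\Z/2)$ has a natural additive section, since the Thom spectrum is a wedge of Eilenberg--MacLane spectra.
\item[(B2)] The product gives an isomorphism $\NN_*(M,M')\otimes_{\NN_*}\NN_*(M'')\cong\NN_*(M\times M'',M'\times M'')$.
\item[(B3)] Every element of $\NN_*$ is represented by the real points of a variety, since projective spaces and Milnor hypersurfaces generate this ring.
\end{enumerate}

A class in $\NN_e(Z(\R))$ is {\bf algebraic} if it is the class $[\Gamma]$ of the map $\Gamma(\R)\to Z(\R)$ for some morphism of varieties $\Gamma\to Z$. By (B3), the algebraic classes are closed under multiplication by $\NN_*$.

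The next two lemmas are versions of the Nash--Tognoli theorem (cf.\ \cite{AK81, AK92}, and \cite{GS23} for versions over $\Q$). We prove the forms we need in Appendix~\ref{appendix}.

\begin{lem}\label{cobordism}
Let $\Gamma\to Z$ be a morphism of varieties such that every component of $\Gamma$ has a real point. Let $N$ be a compact smooth manifold with boundary $\Gamma(\R)$, and let $\varphi\colon N\to Z(\R)$ be a continuous extension of the given map. Then there are a variety $B$ with $\dim B=\dim N$, a morphism $\beta\colon B\to Z$, an embedding $N\subseteq B(\R)$, a smooth divisor $\Gamma'\subseteq B$ and a real-regular function $u$ on $B$ such that:
\begin{enumerate}
\item $\beta|_N$ is as close to $\varphi$ as we wish;
\item $\Gamma'$ is birational to $\Gamma$ over $Z$, by a map which identifies $\Gamma'(\R)$ with $\Gamma(\R)=\partial N$;
\item in $B(\R)$ we have $N=\{u\ge0\}$ and $\partial N=\{u=0\}$, and $u$ is a local equation of $\Gamma'$ at each point of $\partial N$.
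\end{enumerate}
\end{lem}

\begin{lem}\label{nash}
Let $Z$ be a variety and let $O\subseteq Z(\R)$ be open. If a class in $\NN_e(O)$ has algebraic image in $\NN_e(Z(\R))$, then it is represented by a morphism of varieties $\Gamma\to Z$ which maps $\Gamma(\R)$ into $O$.
\end{lem}

\section{Reduction to sign patterns}\label{sect.reduction}

In this section we replace the fans of $X_T$ by the affine subspaces of a finite set.

\begin{defn}
Let $Y\subseteq\{\pm1\}^m$. A function $h\colon Y\to\Lambda$ has {\bf local degree at most $n$} if its restriction to every affine subspace contained in $Y$ has degree at most $n$.
\end{defn}

We will prove the following statement by induction on $n$.

\begin{enumerate}
\item[$(P_n)$] Let $h\colon Y\to\Lambda$ have local degree at most $n$. Let $T$ be a preordering of a field $K$, and let $g\in(K^\times)^m$ be such that $\sgn g$ maps $X_T$ into $Y$. Then $h\circ\sgn g$ has degree at most $n$ on $X_T$.
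\end{enumerate}

\begin{lem}\label{compact}
$(P_n)$ implies Theorem~\ref{localglobal} for the same $n$.
\end{lem}

\begin{proof}
One direction of the theorem is clear. For the other, let $h\colon X_T\to\Lambda$ be continuous and of degree at most $n$ on every finite fan. For finite $F\subseteq K^\times$, let $Y_F$ be the image of $X_T$ in $\{\pm1\}^F$. Then $X_T=\varprojlim Y_F$, and $h$ factors through a function $h_0$ on some $Y_{F_0}$. It suffices to find $F\supseteq F_0$ such that the pullback of $h_0$ to $Y_F$ has local degree at most $n$.

Suppose there is none. Then for every $F\supseteq F_0$ some affine subspace of $Y_F$ projects onto an affine subspace $A\subseteq Y_{F_0}$ on which $h_0$ does not have degree at most $n$. There are only finitely many possible $A$, and an $A$ which works for $F$ also works for smaller sets. So one $A$ works for all $F$.

Thus for each $F$ the set of affine maps $A\to Y_F$ lifting the inclusion of $A$ is finite and non-empty. The inverse limit of these sets is non-empty. An element of it identifies $A$ with a finite fan in $X_T$ on which $h$ does not have degree at most $n$, a contradiction.
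\end{proof}

\begin{lem}\label{fg}
It suffices to prove $(P_n)$ when $K$ is finitely generated over $\Q$ and $T$ is finitely generated.
\end{lem}

\begin{proof}
For each $y\in\{\pm1\}^m\setminus Y$, the element $-1$ lies in $T[y_1g_1,\dots,y_mg_m]$. These finitely many relations involve only finitely many elements of $K$ and of $T$. So the hypothesis on $g$ already holds for a finitely generated subfield with a finitely generated preordering contained in $T$. The conclusion for that subfield pulls back to $X_T$.
\end{proof}

\begin{lem}\label{base}
$(P_0)$ holds.
\end{lem}

\begin{proof}
If $\Lambda=\Z/2$, then $h$ is constant, since every set with two elements is an affine subspace. Suppose that $\Lambda=\Z$. The map $\sgn g$ sends a finite fan $V$ onto an affine subspace contained in $Y$, so $h\circ\sgn g$ restricts to an element of $I^0(V)$. The sum of a sign function over $V$ is $0$ or $\pm|V|$. So Theorem~\ref{BB} applies.
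\end{proof}

\section{Removing a layer}\label{sect.layer}

From now on $n\ge1$, and $h\colon Y\to\Lambda$ has local degree at most $n$. The field $K$ and the preordering $T$ are finitely generated.

By Section~\ref{layering}, the sign patterns on a layering come in pairs $y$ and $y\gamma$. We first show that combining the two values of $h$ on such a pair lowers the degree.

\begin{lem}\label{residue}
Let $\gamma\in\{\pm1\}^m$ and $\eta\in\{\pm1\}$, and put $Y_\gamma=\{y\in Y\mid y\gamma\in Y\}$. Then the function $h_{\gamma,\eta}(y)=h(y)+\eta h(y\gamma)$ on $Y_\gamma$ has local degree at most $n-1$.
\end{lem}

\begin{proof}
Let $A\subseteq Y_\gamma$ be an affine subspace. Then $A'=A\cup A\gamma$ is an affine subspace contained in $Y$. For a function $\varphi$ on $A'$, put $\varphi^\gamma(y)=\varphi(y\gamma)$. It suffices to show that $\varphi+\eta\varphi^\gamma\in2I^{n-1}(A')$ when $\varphi=(1+a_1)\cdots(1+a_n)$.

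Each $a_i^\gamma$ is $a_i$ or $-a_i$. If $a_i^\gamma=a_i$ for all $i$, then $\varphi+\eta\varphi^\gamma$ is $2\varphi$ or $0$. Otherwise we may suppose that $a_1^\gamma=-a_1$. Since $(1+a_1)(1+a_i)=(1+a_1)(1+a_1a_i)$, we may also suppose that $a_i^\gamma=a_i$ for $i>1$. Then $\varphi=(1+a_1)\psi$ with $\psi=\psi^\gamma\in I^{n-1}(A')$. So $\varphi+\eta\varphi^\gamma$ is $2\psi$ or $2a_1\psi$.
\end{proof}

Now we add up these contributions along a curve. This is a real form of the usual reciprocity law for residues. We call a closed point $z$ of a curve over $K$ {\bf real} if $K(z)$ has a $T_{K(z)}$-positive embedding. For an embedding $w\colon K\to\R$, we write $C_w$ for the base change of the curve $C$ along $w$.

\begin{lem}\label{curve}
Assume $(P_{n-1})$. Let $C$ be a smooth projective integral curve over $K$, let $u\in K(C)^\times$ and let $G\in(K(C)^\times)^m$. Suppose that:
\begin{enumerate}
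\item for every $T$-positive embedding $w$, we have $\sgn G(c)\in Y$ for all but finitely many $c\in C_w(\R)$ with $u(c)>0$;
\item $u$ has no real pole, and at each real zero of $u$ the function $u$ is a uniformizer and all the $G_i$ are units.
\end{enumerate}
Then the sum of $\tr_{K(z)/K}(h\circ\sgn G(z))$ over the real zeros $z$ of $u$ has degree at most $n$ on $X_T$.
\end{lem}

\begin{proof}
We may suppose that $u$ has a zero, so that $du\ne0$. Let $\Sigma$ be the finite set of real closed points at which $u$, $du$ or some $G_i$ has a zero or a pole.

Fix a $T$-positive embedding $w$, and remove the points above $\Sigma$ from $\{c\in C_w(\R)\mid u(c)>0\}$. What remains is a finite union of open arcs. On each arc $u$ is strictly monotone, and $\sgn G$ is constant with value in $Y$. Each arc has two ends, which are half-branches at points above $\Sigma$. For an end $b$, put $\varepsilon(b)=1$ if $u$ increases as we move from the endpoint into the arc, and $\varepsilon(b)=-1$ otherwise. The two ends of an arc have opposite signs, so
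\begin{equation}\label{reciprocity}
\sum_b\varepsilon(b)\,h(\sgn G(b))=0.
\end{equation}
We group the terms according to the point $z\in\Sigma$ below the end. The points of $C_w(\R)$ above $z$ are the embeddings of $K(z)$ which extend $w$.

\emph{Case 1: $u(z)=0$.} Each point above $z$ carries exactly one end, and it has $\varepsilon=1$. So $z$ contributes the value at $w$ of $\tr_{K(z)/K}(h\circ\sgn G(z))$. This function is defined on all of $X_T$, by (1) and (D).

\emph{Case 2: $u(z)\ne0$.} A point above $z$ carries two ends if $u(z)$ is positive there, and none otherwise. Let $\pi$ be a uniformizer at $z$. Let $c_i\pi^{e_i}$ be the leading term of $G_i$, and let $a\pi^e$ be that of $\pi\,du/d\pi$, whose sign on a half-branch is $\varepsilon$. Put $c=(c_i)_i$, $\gamma=((-1)^{e_i})_i$ and $\eta=(-1)^e$. The two ends have sign patterns $\sgn c$ and $(\sgn c)\gamma$, and they contribute
$$\sgn(a)\cdot h_{\gamma,\eta}(\sgn c).$$
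By (1) and (D), $\sgn c$ maps the space of orderings of $T_{K(z)}[u(z)]$ into $Y_\gamma$. By Lemma~\ref{residue} and $(P_{n-1})$, the displayed function has degree at most $n-1$ on that space. Extend it to a function of degree at most $n-1$ on $X_{T_{K(z)}}$, and multiply by the indicator function of $\{u(z)>0\}$. We get a function $r_z$ of degree at most $n$, and $z$ contributes the value at $w$ of $\tr_{K(z)/K}r_z$.

So \eqref{reciprocity} says that the sum in the statement equals $-\sum_z\tr_{K(z)/K}r_z$ at every $T$-positive embedding. Both sides are continuous, so they agree on $X_T$ by (D). Now we apply Lemma~\ref{transfer}.
\end{proof}

\section{Extension of sign patterns to a product of projective spaces}\label{sect.model}

Let $g$ be as in $(P_n)$, and suppose that $X_T\neq\varnothing$. If $W$ is a variety with function field $K$, then the $T$-positive embeddings are points of $W(\R)$. We write $S$ for their closure, which is compact.

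\begin{prop}\label{model}
There are a variety $W$ with function field $K$, a product $P$ of projective spaces over $\Q$, a morphism $q\colon W\to P$, a tuple $G\in(\Q(P)^\times)^m$ and an open set $\Omega\subseteq P(\R)$ containing $q(S)$ with the following properties. Let $\Theta\subseteq P$ be the union of the zeros and poles of the $G_i$.
\begin{enumerate}
\item $q(W)\not\subseteq\Theta$, and $\sgn q^*G=\sgn g$ on $X_T$.
\item $\sgn G(p)\in Y$ for every $p\in\Omega\setminus\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t_1,\dots,t_k\in K^\times$ generate $T$. Choose $W$ so that the zeros and poles of all $g_i$ and $t_l$ lie in a strict normal crossings divisor $D$, with components $D_j$. Put $\tau_j=(\ord_{D_j}t_l)_l\in(\Z/2)^k$.

\emph{Step 1: the local shape of $S$.} Call a non-empty set $J$ of indices {\em bad} if $\tau_j\neq0$ for all $j\in J$, $\sum_{j\in J}\tau_j=0$ and $\bigcap_{j\in J}D_j\ne\varnothing$. If $J$ is bad, we blow up $\bigcap_{j\in J}D_j$ and replace $D$ by its total transform. The exceptional components have $\tau=0$, and the strict transforms of the $D_j$ with $j\in J$ have no common point. So the number of bad sets drops. We may therefore suppose that the non-zero $\tau_j$ of the components through any one point are linearly independent.

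Put $J_0=\{j\mid\tau_j=0\}$. Let $w\in S$, and take local equations $z_j$ of the components through $w$ as part of a system of local coordinates. By linear independence, exactly one choice of signs of the $z_j$ with $j\notin J_0$ makes all the $t_l$ positive near $w$. The signs of the other $z_j$ play no role. So, after changing some signs, near $w$ we have
\begin{equation}\label{orthant}
S=\{z_j\ge0\text{ for all }j\notin J_0\text{ with }w\in D_j\}.
\end{equation}

\emph{Step 2: the map $q$.} Choose a very ample line bundle $\mathcal L$ such that each $\mathcal O(D_j)\otimes\mathcal L^2$ is very ample. Let $\nu$ be the sum of the squares of a basis of sections of $\mathcal L$, so that $\nu$ has no real zero. For $j\in J_0$, embed $W$ in a projective space by a basis of sections of $\mathcal O(D_j)\otimes\mathcal L^2$ whose first element is $\nu$ times the canonical section of $\mathcal O(D_j)$. Let $x_j$ be the first coordinate on that space. Let $q\colon W\to P$ be the product of these embeddings and the one given by $\mathcal L$. Then $q$ is a closed embedding, and $q^*x_j$ is a local equation of $D_j$ at every real point.

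\emph{Step 3: the functions $G_i$.} Let $\mu_i$ be the product of those $x_j$ with $j\in J_0$ for which $\ord_{D_j}g_i$ is odd. It is a section of a line bundle $\mathcal M_i$ on $P$. The rational section $q^*\mu_i/g_i$ has no real zero or pole outside $D$, and it has even order along each $D_j$ with $j\in J_0$. By \eqref{orthant}, in a local trivialization near any $w\in S$ it has constant sign on $S\setminus D$. So it determines a continuous orientation of the real line bundle $\mathcal M_i$ over $q(S)$.

Choose a continuous section over $q(S)$ which is positive for this orientation. Extend it to $P(\R)$ and approximate it by a real-regular section $\sigma_i$ which is still positive on $q(S)$. Put $G_i=\mu_i/\sigma_i$. Then $q(W)\not\subseteq\Theta$, and $q^*G_i/g_i$ is positive on $S\setminus D$. By (D), this gives (1).

\emph{Step 4: the set $\Omega$.} Let $w\in S$. Take a small connected neighbourhood of $q(w)$ over which the bundles are trivial, on which no $\sigma_i$ vanishes, and on which no $x_j$ with $w\notin D_j$ vanishes. Away from the zeros of the $x_j$, the pattern $\sgn G$ on this neighbourhood is determined by the signs of the $x_j$ with $j\in J_0$ and $w\in D_j$. By \eqref{orthant}, every choice of these signs occurs at $q(w')$ for some $T$-positive embedding $w'$ near $w$. So all these patterns lie in $Y$. By continuity the same holds at every point of the neighbourhood outside $\Theta$. We take $\Omega$ to be the union of these neighbourhoods.
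\end{proof}

\section{Decomposition of the graph}\label{sect.graph}

We keep the notation of Proposition~\ref{model}, and put
$$d=\dim W,\qquad U=W(\R)\setminus S,\qquad O=(W(\R)\times\Omega)\cup(U\times P(\R)).$$
The set $O$ is open in $(W\times P)(\R)$, and its points above $S$ are those of $S\times\Omega$.

\begin{defn}
A {\bf correspondence} is a morphism $\Gamma\to W\times P$ from a variety of dimension $d$ which maps $\Gamma(\R)$ into $O$. It is
\begin{enumerate}
\item {\bf admissible} if no component of $\Gamma$ is mapped into $W\times\Theta$,
\item {\bf vertical} if no component of $\Gamma$ dominates $W$,
\item {\bf unramified} if no real point of $\Gamma$ is mapped into $S\times\Theta$.
\end{enumerate}
\end{defn}

The graph $\Delta$ of $q$ is an admissible correspondence. We will show that it is bordant in $O$ to a union of vertical and unramified ones. We begin with a lemma about its class in the larger space $(W\times P)(\R)$.

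\begin{lem}\label{coeff}
Every homogeneous class in $\NN_*(P(\R))$ is algebraic. If $(b_i)$ is a homogeneous basis of $\NN_*(P(\R))$, then $[\Delta]=\sum_ic_i\times b_i$ in $\NN_d(W(\R)\times P(\R))$ with all the $c_i$ algebraic.
\end{lem}

\begin{proof}
For a multi-index $I$, let $P^I\subseteq P$ be a product of linear subspaces with dimensions $I$. The classes $[P^I]$ form a basis by (B1), which gives the first statement. A change of basis has coefficients in $\NN_*$, so it suffices to prove the second statement for this basis.

By (B2) we can write $[\Delta]=\sum_Jc_J\times[P^J]$. Consider the operation on bordism classes which takes the transverse preimage of a product of linear subspaces of $P$ with codimensions $I$, and then projects to $W(\R)$. By Bertini's theorem, applied with subspaces defined over $\Q$, it sends $[\Delta]$ to an algebraic class. It sends $c_J\times[P^J]$ to $[P^{J-I}]\,c_J$ if $J\ge I$, and to $0$ otherwise. So $c_I+\sum_{J>I}[P^{J-I}]\,c_J$ is algebraic for each $I$, and we finish by descending induction on $I$.
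\end{proof}

\begin{prop}\label{decomposition}
There are admissible correspondences $\Gamma_1,\dots,\Gamma_r$, each vertical or unramified, such that $[\Delta]=[\Gamma_1]+\dots+[\Gamma_r]$ in $\NN_d(O)$.
\end{prop}

\begin{proof}
Any correspondence can be made admissible by composing it with an automorphism of $P$ which is defined over $\Q$ and close to the identity. This does not change its class in $\NN_d(O)$. It preserves being vertical and, by compactness, being unramified. So we may ignore admissibility.

Choose a homogeneous basis of $H_*(\Omega;\Z/2)$ which contains a basis of the kernel of the map to $H_*(P(\R);\Z/2)$. Apply the natural section from (B1). We get a basis of $\NN_*(\Omega)$ consisting of classes $\kappa_\beta$ which vanish in $\NN_*(P(\R))$, and classes $\lambda_\alpha$ whose images are part of a basis of $\NN_*(P(\R))$. By excision and (B2),
$$\NN_*(O,U\times P(\R))\cong\NN_*(W(\R)\times\Omega,U\times\Omega)\cong\NN_*(W(\R),U)\otimes_{\NN_*}\NN_*(\Omega).$$
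So the image of $[\Delta]$ in this group is a finite sum
\begin{equation}\label{kunneth}
\sum_\alpha m_\alpha\times\lambda_\alpha+\sum_\beta m_\beta\times\kappa_\beta
\end{equation}
with $m_\alpha,m_\beta\in\NN_*(W(\R),U)$ homogeneous. We now represent each term by a vertical or unramified correspondence.

\emph{Case 1: a term $m_\alpha\times\lambda_\alpha$.} Map \eqref{kunneth} to $\NN_*(W(\R),U)\otimes_{\NN_*}\NN_*(P(\R))$. The second sum disappears. Comparing coefficients with Lemma~\ref{coeff}, we see that $m_\alpha$ is the image of the class of a morphism of varieties $W_\alpha\to W$. By Lemmas~\ref{coeff} and~\ref{nash}, $\lambda_\alpha$ is represented by a morphism $Q_\alpha\to P$ which maps $Q_\alpha(\R)$ into $\Omega$. So the term is represented by the correspondence $W_\alpha\times Q_\alpha$.

If $\dim W_\alpha<d$, this is vertical. Otherwise $Q_\alpha$ is finite. We can then move it off $\Theta$ by a small automorphism of $P$, and the correspondence becomes unramified.

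\emph{Case 2: a term $m_\beta\times\kappa_\beta$.} Represent $m_\beta$ by a map $(M,\partial M)\to(W(\R),U)$, where $M$ is a compact manifold of dimension $e\le d$. Represent $\kappa_\beta$ by a closed manifold $N_0\to\Omega$ of dimension $d-e$. If $e=d$, then $N_0$ is finite and we choose its image to avoid $\Theta$. Since $\kappa_\beta$ vanishes in $P(\R)$, there is a compact manifold $N_1\to P(\R)$ with boundary $N_0$.

Apply Lemma~\ref{cobordism} to the double of $M$, with $\Gamma=\varnothing$. After a small homotopy, the map $M\to W(\R)$ then factors through $W'(\R)$, for a morphism $W'\to W$ from a variety of dimension $e$. After smoothing corners,
$$\partial(M\times N_1)=(M\times N_0)\cup(\partial M\times N_1)$$
is a closed manifold mapping to $(W'\times P)(\R)$, and it bounds there. It maps into the preimage $O'$ of $O$. Its second part lies above $U$, so it represents $m_\beta\times\kappa_\beta$ in $\NN_d(O,U\times P(\R))$. If $e=d$, we remove from $O'$ the closed set of points above $S\times\Theta$, which this manifold avoids.

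The zero class is algebraic. So by Lemma~\ref{nash}, the class of this manifold in $\NN_d(O')$ is represented by a morphism $\Gamma\to W'\times P$ which maps $\Gamma(\R)$ into $O'$. The induced correspondence is vertical if $e<d$, and unramified if $e=d$.

Finally, subtract from $[\Delta]\in\NN_d(O)$ the classes of all these correspondences. The difference vanishes in $\NN_d(O,U\times P(\R))$, so it comes from a class in $\NN_d(U\times P(\R))$. The image of that class in $\NN_d((W\times P)(\R))$ is a sum of algebraic classes. By Lemma~\ref{nash}, it is represented by a correspondence whose real points all lie above $U$. This correspondence is unramified.
\end{proof}

\section{Degree is determined by fans}\label{sect.proof}

Let $\Gamma$ be an admissible correspondence. The function field $L$ of a component which dominates $W$ is a finite extension of $K$, and $G$ pulls back to a tuple $G_L\in(L^\times)^m$. A $T_L$-positive embedding of $L$ is a real point of $\Gamma$ mapping to $S\times(\Omega\setminus\Theta)$. So by Proposition~\ref{model} and (D), $\sgn G_L$ maps $X_{T_L}$ into $Y$. We define
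$$\Phi(\Gamma)=\sum_L\tr_{L/K}(h\circ\sgn G_L)\colon X_T\to\Lambda,$$
where the sum runs over the components which dominate $W$. Then $\Phi$ is additive under disjoint unions, and $\Phi(\Delta)=h\circ\sgn g$.

\begin{lem}\label{negligible}
If an admissible correspondence $\Gamma$ is vertical or unramified, then $\Phi(\Gamma)$ has degree at most $1$.
\end{lem}

\begin{proof}
If $\Gamma$ is vertical, then $\Phi(\Gamma)=0$. Suppose that $\Gamma$ is unramified, and let $S_\Gamma$ be the compact set of its real points above $S$. The functions $G_i$ are regular and non-zero along $S_\Gamma$, so $h\circ\sgn G$ is locally constant on $S_\Gamma$. It is therefore a finite linear combination of indicator functions of open and closed subsets of $S_\Gamma$. By (R1), each such subset is $S_\Gamma\cap\{a>0\}$ for a real-regular function $a$ with no zero on $S_\Gamma$. By (D), each $h\circ\sgn G_L$ has degree at most $1$. Now we apply Lemma~\ref{transfer}.
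\end{proof}

\begin{lem}\label{bounding}
Assume $(P_{n-1})$. If $\Gamma$ is an admissible correspondence with $[\Gamma]=0$ in $\NN_d(O)$, then $\Phi(\Gamma)$ has degree at most $n$.
\end{lem}

\begin{proof}
We may discard the components of $\Gamma$ without real points, since their function fields have no orderings. Let $N\to O$ be a null-bordism of $\Gamma(\R)$. Apply Lemma~\ref{cobordism} with $Z=W\times P$. We get a morphism $B\to W\times P$ from a variety of dimension $d+1$, a divisor $\Gamma'\subseteq B$ and a function $u$, such that $\{u\ge0\}$ is mapped into $O$. The components of $\Gamma'$ have the same function fields over $W\times P$ as those of $\Gamma$.

Let $B_0$ be a component of $B$ which contains a component of $\Gamma'$ dominating $W$. The generic fibre $C$ of $B_0\to W$ is a smooth projective integral curve over $K$. By admissibility, only finitely many closed points of $C$ are mapped into $\Theta$, and the generic points of $\Gamma'$ are not among them. In particular $G$ pulls back to a tuple in $(K(C)^\times)^m$.

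We check the hypotheses of Lemma~\ref{curve}. Let $w$ be a $T$-positive embedding. A point of $C_w(\R)$ with $u>0$ is a point of $N$ above $w\in S$, so it is mapped into $\Omega$. Thus (1) follows from Proposition~\ref{model}(2). A real closed point of $C$ is the image of a point of $B(\R)$, so $u$ is regular there. If $u$ vanishes there, then the point lies on $\Gamma'$. It is then the generic point of a component of $\Gamma'$, at which $u$ is a uniformizer and the $G_i$ are units. This gives (2).

Conversely, the generic point of a component of $\Gamma'\cap B_0$ dominating $W$ is a real zero of $u$, unless its field $L$ has $X_{T_L}=\varnothing$. So Lemma~\ref{curve} shows that the part of $\Phi(\Gamma)$ coming from $B_0$ has degree at most $n$. We finish by summing over $B_0$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{localglobal}]
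By Lemmas~\ref{compact} and~\ref{base}, it suffices to deduce $(P_n)$ from $(P_{n-1})$ for $n\ge1$. By Lemma~\ref{fg} we may suppose that $K$ and $T$ are finitely generated. Take $\Gamma_1,\dots,\Gamma_r$ as in Proposition~\ref{decomposition}. The disjoint union of $\Delta$ and the $\Gamma_i$ has class $0$ in $\NN_d(O)$. So by Lemma~\ref{bounding},
$$h\circ\sgn g+\Phi(\Gamma_1)+\dots+\Phi(\Gamma_r)$$
has degree at most $n$. Each $\Phi(\Gamma_i)$ has degree at most $1\le n$ by Lemma~\ref{negligible}. So $h\circ\sgn g$ has degree at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The size of a finite fan is a power of $2$, so (1) implies (2) by Theorem~\ref{BB}. We prove the converse by induction on $n$, the case $n=0$ being trivial.

Let $n\ge1$ and suppose that $f$ satisfies (2). By induction, $f=\sgn\varphi+2^{n-1}h$ for some form $\varphi$ and some continuous $h\colon X_T\to\Z$. If $V$ is a fan with $2^n$ elements, then the sums of $f$ and $\sgn\varphi$ over $V$ are both divisible by $2^n$. So the sum of $h$ over $V$ is even. An affine subspace of a finite fan is again a fan. Thus by Lemma~\ref{fan}(2), the reduction of $h$ modulo $2$ has degree at most $n-1$ on every finite fan.

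By Theorem~\ref{localglobal}, $h$ is congruent modulo $2$ to a function $h'$ with $2^{n-1}h'\in I^{n-1}(X_T)$. Then $2^{n-1}h'=\sgn\psi$ for some form $\psi$, and $f\equiv\sgn(\varphi\perp\psi)\pmod{2^n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cohom}]
We may suppose that $K$ is formally real. By \cite{Voe03}, $H^n(K,\Z/2)$ is generated by the cup products $(a_1)\cdots(a_n)$. Such a product is sent to the indicator function of $\{a_1<0,\dots,a_n<0\}$. So the image consists of the functions of degree at most $n$. Now we apply Theorem~\ref{localglobal} and Lemma~\ref{fan}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lam}]
Write the signature as $2^nh$. By Lemma~\ref{fan}(1), $h$ has degree at most $n$ on every finite fan. By Theorem~\ref{localglobal}, $2^nh$ lies in $I^n(X_T)$, which is the image of $I^nK$.
\end{proof}

\appendix
\section{The approximation lemmas hold over $\Q$}\label{appendix}

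The arguments below follow the usual proof of the Nash--Tognoli theorem (cf.\ \cite{AK92}). They are shorter because we can tolerate extra real components.

\begin{proof}[Proof of Lemma~\ref{cobordism}]
\emph{Step 1: an embedding.} Choose affine open subsets $Z_0\subseteq Z$ and $\Gamma_0\subseteq\Gamma$ containing all the real points, with $\Gamma_0$ mapping into $Z_0$. For large $s$, embed $\Gamma_0$ as a closed subscheme of $Z_0\times\A^s$ over $Z_0$. Put $H=Z_0\times\A^s\times\A^1$, embed $H$ in some $\A^k$, and regard $\Gamma_0$ as lying in $Z_0\times\A^s\times\{0\}$.

After a small change of $\varphi$ relative to the boundary, $\varphi$ is smooth and constant along the lines of a collar. For $s$ large enough, it lifts to an embedding $N\subseteq H(\R)$ which agrees with $\Gamma(\R)\times[0,\varepsilon)$ near the boundary and has positive last coordinate on the interior. Let $N^+$ be the union of $N$ with $\Gamma(\R)\times(-\varepsilon,0]$, and let $c$ be its codimension in $H(\R)$.

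For $p\in N^+$, let $\Pi(p)$ be the orthogonal projection of $\R^k$ onto the normal space of $N^+$ in $H(\R)$. Along $\Gamma(\R)$ this space is the normal space of $\Gamma_0$ in $Z_0\times\A^s$. So the entries of $\Pi$ restrict to real-regular functions on $\Gamma$.

\emph{Step 2: the Thom map.} Let $E\subseteq\A^{k^2+k}$ be the smooth affine scheme of pairs $(\Pi,v)$, where $\Pi$ is a symmetric idempotent matrix of trace $c$ and $\Pi v=v$. Let $E_0\subseteq E$ be the zero section $\{v=0\}$. A tubular neighbourhood of $N^+$ carries a smooth map $\psi$ to $E(\R)$ which is transverse to $E_0(\R)$, with preimage $N^+$, and which is $(\Pi,0)$ on $N^+$.

Let $f_1,\dots,f_l$ generate the ideal of $\Gamma_0$ in $H$. The restriction of $\psi$ to $\Gamma(\R)$ extends to a real-regular map $\Psi_0$ from $H$ to $\A^{k^2+k}$. Indeed, write each entry as $a/b$ with $b$ nowhere zero on $\Gamma(\R)$, and use $ab/(b^2+\sum_if_i^2)$. Since $\Gamma_0$ is smooth, $\psi-\Psi_0=\sum_if_i\theta_i$ for some smooth maps $\theta_i$. Approximate the $\theta_i$ by polynomials with rational coefficients. We get a real-regular map $\Psi$ which is $C^1$-close to $\psi$ on a compact neighbourhood of $N$ and agrees with $\psi$ on $\Gamma(\R)$. We shrink $H$ and $\Gamma_0$, without losing real points, so that $\Psi$ is a morphism. Since $\Gamma(\R)$ is Zariski dense in $\Gamma_0$, it maps $\Gamma_0$ into $E_0$.

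\emph{Step 3: the variety $B$.} Let $\nu_E=\{(y,\xi)\mid y\in E,\ \xi\perp T_yE\}$. The map $(y,\xi)\mapsto y+\xi$ is \'etale at the real points near the zero section. Its local inverse gives the nearest point retraction $\rho$ onto $E(\R)$. Let $H'$ be the fibre product of this map with $\Psi$, and let $B_1\subseteq H'$ be the preimage of $E_0$ under $H'\to E$.

Near $N$, the map $\rho\circ\Psi$ gives a smooth section of $H'(\R)\to H(\R)$ along which $H'\to H$ is \'etale. Also $\rho\circ\Psi$ is $C^1$-close to $\psi$, so it is transverse to $E_0(\R)$. Its preimage of $E_0(\R)$ is, near $N$, the graph of a small normal vector field on $N^+$ which vanishes on $\Gamma(\R)$. This gives an embedding of $N$ in the real points of the open subscheme $B_2\subseteq B_1$ where $B_1$ is smooth of dimension $\dim N$. The map $N\to B_2(\R)\to Z(\R)$ is close to $\varphi$.

The map $p\mapsto(p,\Psi(p),0)$ is a closed embedding of $\Gamma_0$ in $B_1$, and it identifies $\Gamma(\R)$ with $\partial N$. By resolution of singularities, $B_2$ is a dense open subset of a variety $B$ such that $B_2\to Z$ extends to $B$ and the closure $\Gamma'$ of $\Gamma_0\cap B_2$ is smooth. By (R2), $\Gamma'(\R)=\partial N$. This proves (1) and (2).

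\emph{Step 4: the function $u$.} This is Br\"ocker's argument for divisors \cite{Bro80}. Let $s_0$ be the canonical section of $\mathcal O(\Gamma')$. Since $\Gamma'(\R)$ bounds $N$, this bundle has a nowhere zero smooth section $\sigma$ over $B(\R)$ such that $s_0/\sigma$ is positive on the interior of $N$ and negative outside $N$. By (R1) we may take $\sigma$ to be real-regular. Then $u=s_0/\sigma$ satisfies (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nash}]
Represent the class by a closed manifold $M\to O$. There is a bordism $N_1\to Z(\R)$ between $M$ and $\Gamma_1(\R)$, for some morphism of varieties $\Gamma_1\to Z$. We may suppose that every component of $\Gamma_1$ has a real point. Glue two copies of $N_1$ along $M$ to get a manifold $N$ with boundary $(\Gamma_1\sqcup\Gamma_1)(\R)$, and apply Lemma~\ref{cobordism} to it. Then $M$ is a hypersurface in $B(\R)$. If the approximation is close enough, $\beta|_M$ maps into $O$ and represents the given class.

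Let $\Gamma_1'\subseteq B$ be the divisor corresponding to the first copy of $\Gamma_1$. The union of $M$ and $\Gamma_1'(\R)$ bounds the first copy of $N_1$. So $\mathcal O(\Gamma_1')$ has a smooth section over $B(\R)$ which vanishes exactly on $M$, and does so transversally. By (R1), we can approximate it by a real-regular section. The zero scheme of that section is smooth of dimension $e$ at its real points, and these form a hypersurface which is close to $M$ and isotopic to it.

Take the open subscheme of the zero scheme where it is smooth of dimension $e$. Let $\Gamma$ be a smooth projective compactification of it on which the map to $Z$ extends. By (R2), $\Gamma$ has no further real points. So $\Gamma(\R)$ is mapped into $O$ and represents the given class.
\end{proof}

\end{document}
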